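\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dm}{d^{\times}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Linear correlations of the divisor function\\ in the whole complex plane}
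\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A_\ba(s)=\sum d(n_1)\cdots d(n_k)(n_1\cdots n_k)^{-s}$, summed over the positive solutions of $a_1n_1+\cdots+a_kn_k=0$. Bettin continued this series to $\Re(s)>1-\frac2{k+1}$ and asked whether it has a natural boundary. We prove that it is meromorphic on $\C$, and that its shifted version is meromorphic on $\C^{2k}$. The poles lie in an explicit set, made of rational numbers and of points determined by the zeros of a Selberg zeta-function and of Dirichlet $L$-functions. We also show that they are not confined to the points $1-\frac1m$.

As an application, we evaluate the corresponding smoothed sums with a square-root error term, for all $k$ and $\ba$.
\end{abstract}

\section{Introduction}

Prompted by a question of Bettin~\cite{Bet19}, we study the series obtained from $\zeta(s)^{2k}$ by keeping only the terms which satisfy a linear equation. Let $k\geq3$ and let $\ba=(a_1,\dots,a_k)\in\Z_{\neq0}^k$ have entries of both signs. With $d(n)$ the divisor function, put
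\[
\A_\ba(s):=\sum_{\substack{n_1,\dots,n_k\geq1\\ a_1n_1+\cdots+a_kn_k=0}}\frac{d(n_1)\cdots d(n_k)}{(n_1\cdots n_k)^s}.
\]
The series converges absolutely for $\Re(s)>1-\frac1k$. It occurs in the moments of cotangent sums and of Dirichlet $L$-functions, and in counting rational points on some bihomogeneous varieties; see~\cite{Bet19,BDe}.

For two variables and $\ba=(1,-1)$ the series equals $\zeta(2s)^4/\zeta(4s)$, but for $k\geq3$ there is no Euler product. Bettin~\cite[Theorem~1]{Bet19} continued $\A_\ba(s)$ to $\Re(s)>1-\frac2{k+1}$, where its poles have the form $1-\frac1m$. As far as we know, this is the largest region obtained so far. He asked whether the series has a natural boundary, or whether it extends to $\C$, possibly with poles at $1-\frac1m$ for $1\leq m\leq k$. Our first theorem shows that there is no natural boundary.

Let $N$ be the least common multiple of $|a_1|,\dots,|a_k|$, let $Z_N$ be the Selberg zeta-function of the principal congruence subgroup $\Gamma(N)$, and let $L_N(z):=\prod_{\chi\bmod N}L(z,\chi)$.

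\begin{theo}\label{t1}
The series $\A_\ba(s)$ extends to a meromorphic function on $\C$. More precisely, every pole of
\[
\A^\sharp_\ba(s):=L_N\big(2+k(2s-1)\big)\A_\ba(s)
\]
has one of the forms
\begin{align}
s&=1-\frac{r+n}{m+2r},&& m,r\geq0,\quad 1\leq m+r\leq k,\quad n\geq1,\label{p1}\\
s&=\frac12+\frac{\lambda-n}{r},&& Z_N(\lambda)=0,\quad 1\leq r\leq k-1,\quad n\geq1,\label{p2}
\end{align}
with $m,r,n$ integers. In the half-plane $\Re(s)>\sigma_k:=\frac12-\frac1{2(k-1)}$ the function $\A^\sharp_\ba(s)$ has finitely many poles, all real. For each $\eps>0$ there is $A=A(\ba,\eps)$ such that $\A^\sharp_\ba(s)\ll_{\ba,\eps}|s|^A$ for $\Re(s)\geq\sigma_k+\eps$ and $|\Im(s)|\geq k$.
\end{theo}

The points $1-\frac1m$ correspond to $r=0$, $n=1$ in~\eqref{p1}. Other points of that list occur as well.

\begin{theo}\label{t2}
Let $k\geq3$, $k\not\equiv1\pmod 3$, and let $\ba$ have $k_+\geq1$ entries equal to $1$ and $k_-=k-k_+\geq1$ entries equal to $-1$. Then $\A_\ba(s)$ has a pole of order exactly $k-1$ at $s_0=1-\frac3{k+2}$, a point which is not of the form $1-\frac1m$.
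\end{theo}

The leading coefficient is given in~\eqref{lead}. Theorem~\ref{t1} has the following arithmetic consequence.

\begin{corol}\label{cor}
Let $\Theta\leq1$ be the supremum of the real parts of the zeros of $L_N$, and let $\vartheta:=\min(\frac1{k-1},1-\Theta)\geq0$. For $\Phi\in C_c^\infty(\R)$, $X\geq1$ and $\eps>0$ we have
\[
\sum_{\substack{n_1,\dots,n_k\geq1\\ a_1n_1+\cdots+a_kn_k=0}}\hspace{-1.5em}d(n_1)\cdots d(n_k)\,\Phi\Big(\frac{n_1\cdots n_k}{X^k}\Big)=\sum_jX^{ks_j}P_j(\log X)+O_{\ba,\Phi,\eps}\big(X^{\frac{k-1-\vartheta}2+\eps}\big).
\]
Here the $s_j$ are the poles of $\A_\ba(s)$ in $\Re(s)>\frac{k-1-\vartheta}{2k}$, which are real and finite in number, and the $P_j$ are polynomials depending on $\ba$ and $\Phi$.
\end{corol}

The leading term has order $X^{k-1}(\log X)^k$, so the Corollary gives square-root cancellation unconditionally. The error term in~\cite[Corollary~1]{Bet19} is $O(X^{k-2+\frac2{k+1}+\eps})$. For example, when $\ba=(1,1,-1)$ we get
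\begin{align*}
&\sum_{m,n\geq1}d(m)d(n)d(m+n)\,\Phi\big(mn(m+n)/X^3\big)\\
&\qquad\qquad=X^2P_1(\log X)+X^{3/2}P_2(\log X)+X^{6/5}P_3(\log X)+O(X^{1+\eps}),
\end{align*}
and by Theorem~\ref{t2} the polynomial $P_3$ has degree one whenever $\int_0^\infty\Phi(x)x^{-3/5}dx\neq0$. The generalized Riemann hypothesis gives $\vartheta=\frac1{k-1}$ for all $k$. The bound $\Theta\leq\frac{11}{12}$, announced in the preprint~\cite{OAI} and not used here, gives the same value for $k\geq13$.

Two things are left open. First, we do not determine exactly which points of~\eqref{p1} and~\eqref{p2} are poles. The Maass cusp forms give infinitely many points~\eqref{p2} on the line $\Re(s)=\sigma_k$, so we expect $\sigma_k$ to be optimal, but we do not prove it. Second, our bounds are for fixed $k$ and $\ba$, whereas those of~\cite{Bet19} are uniform in their smaller region.

Linear correlations of $d(n)$ over other regions were evaluated by Browning~\cite{Bro} and Blomer~\cite{Blo} for three factors, and to leading order by Matthiesen~\cite{Mat} for any number of factors. For three factors one can also fix one variable and use the spectral theory of shifted convolutions. In this way Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW} continued to $\C^2$ the series $\sum a(h)b(m)c(2m-h)m^{-s}h^{-w}$, formed with coefficients of holomorphic cusp forms.

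Our proof treats all $k$ at once. We write $\A_\ba(s)$ as the integral over $[0,1]$ of a product of $k$ Estermann functions. Each of them is the integral of an Eisenstein series along the geodesic from $\infty$ to $x$, which we cut into pieces indexed by the partial quotients of $x$. Multiplying out marks at most $k$ partial quotients, and the stretches between them are arbitrary continued fractions. The main observation is that the resulting summand is a product of powers times a \emph{smooth} function of finitely many bounded coordinates: three for each stretch and one for each marked quotient. The series is therefore a tensor product of simpler distributions applied to a smooth function, and we can continue the factors one at a time. The marked quotients produce the points~\eqref{p1}, and the stretches bring in the zeros of $Z_N$ and $L_N$.

Several of the ingredients are known. Continued fraction expansions of the Estermann function go back to Wilton~\cite{Wil} and Bettin~\cite{Bet16}, and Bettin and Drappeau~\cite{BDr} combined them with transfer operators to prove limit laws. The use of an automorphic function with compactly supported Whittaker function is as in Blomer and Harcos~\cite{BH}. The transfer operator is that of Mayer~\cite{May} and Chang and Mayer~\cite{CM00,CM01}, and the growth estimate follows the method of Goldfeld and Sarnak~\cite{GS}.

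In Section~\ref{s2} we state the shifted version of our results, Theorem~\ref{t3}. From it we deduce Theorem~\ref{t1} and Corollary~\ref{cor} in Section~\ref{s3}, and Theorem~\ref{t2} in Section~\ref{s4}. Section~\ref{s5} sets up the proof of Theorem~\ref{t3} and states two lemmas. These are proved in Sections~\ref{s6} and~\ref{s7} and combined in Section~\ref{s8}.

\section{The shifted case}\label{s2}

Let $\tau_{\alpha,\beta}(n):=\sum_{d_1d_2=n}d_1^{-\alpha}d_2^{-\beta}$. For $\balpha,\bbeta\in\C^k$ with all real parts larger than $1$, put
\[
\B_\ba(\balpha,\bbeta):=\sum_{\substack{n_1,\dots,n_k\geq1\\ a_1n_1+\cdots+a_kn_k=0}}\tau_{\alpha_1,\beta_1}(n_1)\cdots\tau_{\alpha_k,\beta_k}(n_k).
\]
This is the series of~\cite[Theorem~3]{Bet19}, with $s$ absorbed into the shifts. It is invariant under each exchange $\alpha_i\leftrightarrow\beta_i$, and it equals $\A_\ba(s)$ when all the variables equal $s$.

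Let $K:=\{1,\dots,k\}$. For disjoint sets $I,J,R\subseteq K$ write
\[
\omega_i:=\alpha_i+\beta_i-1,\qquad\omega_R:=\sum_{i\in R}\omega_i,\qquad \ell_{I,J,R}:=\sum_{i\in I}(\beta_i-1)+\sum_{i\in J}(\alpha_i-1)+\omega_R.
\]
We denote by $\B_R$ the series formed in the same way with the indices in $R$ only. Thus $\B_\emptyset=1$, and $\B_R=0$ if $R\neq\emptyset$ and the $a_i$ with $i\in R$ have the same sign. If $a_i=-a_j$, then Ramanujan's identity gives
\begin{equation}\label{ram}
\B_{\{i,j\}}=\frac{\zeta(\alpha_i+\alpha_j)\zeta(\alpha_i+\beta_j)\zeta(\beta_i+\alpha_j)\zeta(\beta_i+\beta_j)}{\zeta(\alpha_i+\beta_i+\alpha_j+\beta_j)}.
\end{equation}

\begin{theo}\label{t3}
Let $k\geq3$ and put $\B^\sharp_\ba:=L_N(2+\omega_K)\B_\ba$.
\begin{itemize}
\item[\textup{(a)}] $\B_\ba$ extends meromorphically to $\C^{2k}$. The poles of $\B_\ba^\sharp$ lie on the hyperplane $\omega_K=0$ and on the hyperplanes given, for integers $n\geq1$, by
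\begin{equation}\label{hyp}
\ell_{I,J,R}=-n\quad(I\cup J\cup R\neq\emptyset),\qquad Z_N(n+\tfrac12\omega_R)=0\quad(\emptyset\neq R\neq K).
\end{equation}
\item[\textup{(b)}] Let $\alpha_i=s+\eta_i$ and $\beta_i=s-\eta_i$, with $|\eta_i|\leq\frac1{10}$, $\sigma_k+\eps\leq\Re(s)\leq2$ and $|\Im(s)|\geq k$. Then $\B_\ba^\sharp(\balpha,\bbeta)\ll_{\ba,\eps}|s|^A$ for some $A=A(\ba,\eps)$.
\item[\textup{(c)}] Let $\ba\in\{\pm1\}^k$, $\emptyset\neq I\subseteq K$, $R=K\setminus I$ and $\alpha_I:=\sum_{i\in I}\alpha_i$. Then $\B_\ba$ has at most a simple pole along $\ell_{I,\emptyset,R}=-1$, and on this hyperplane $(\ell_{I,\emptyset,R}+1)\B_\ba$ equals
\[
\mathcal R_I:=2\cos\Big(\frac\pi2\sum_{i\in I}a_i(1-\beta_i)\Big)\frac{\zeta(\alpha_I)}{\zeta(1+\alpha_I)}\,\B_R\prod_{i\in I}\frac{\zeta(1+\alpha_i-\beta_i)\Gamma(1-\beta_i)}{(2\pi)^{1-\beta_i}}.
\]
\end{itemize}
\end{theo}

\begin{remark}
For $R=\emptyset$, the reflection formula for $\Gamma$ turns $\mathcal R_K$ into the residue of the principal polar term of~\cite[Theorem~3]{Bet19}. The poles with $R\neq\emptyset$ have no counterpart there.
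\end{remark}

\section{The proof of Theorem~\ref{t1}}\label{s3}

\begin{remark}
From now on, implied constants may depend on $\ba$ and $\eps$. We write $\e(x):=e^{2\pi ix}$ and $\dm x:=dx/x$. We shall use that the zeros of $Z_N$ in $\Re(\lambda)>\frac12$ are finitely many and lie in $(\frac12,1]$, and that $\lambda=1$ is the only one if $N=1$; see~\cite[Chapters~10 and~11]{Iwa}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t1}]
The hyperplanes in Theorem~\ref{t3}(a) form a locally finite family, and none contains the line on which all the variables equal $s$. Hence the restriction of $\B^\sharp_\ba$ to this line is meromorphic. With $m=|I|+|J|$ and $r=|R|$, the equations~\eqref{hyp} become~\eqref{p1} and~\eqref{p2}. The equation $\omega_K=0$ gives $s=\frac12$, which is~\eqref{p1} with $(m,r,n)=(2,0,1)$.

If a point~\eqref{p2} has $\Re(s)>\sigma_k$, then $\Re(\lambda)=n+r(\Re(s)-\frac12)>\frac12$. So this half-plane contains finitely many of the points~\eqref{p1} and~\eqref{p2}, all real. The bound is Theorem~\ref{t3}(b) with $\eta_i=0$, being trivial for $\Re(s)\geq2$.
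\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The Mellin transform $\tilde\Phi(s)$ is holomorphic in $\Re(s)>0$ and decays rapidly in vertical strips there. The sum equals $\frac1{2\pi i}\int_{\Re(s)=2}\A_\ba(s)\tilde\Phi(s)X^{ks}ds$. If $\Re(s)>\frac{k-1-\vartheta}{2k}$, then $\Re(s)>\sigma_k$ and $\Re(2+k(2s-1))>\Theta$. We also have the classical bound $1/L_N(z)\ll1+|z|$ for $\Re(z)\geq\Theta+\eps$, which is trivial when $\Theta=1$. By Theorem~\ref{t1} we may therefore move the line of integration to $\Re(s)=\frac{k-1-\vartheta}{2k}+\frac\eps k$ with $\eps$ small, and the residues give the main terms.
\end{proof}

\section{The proof of Theorem~\ref{t2}}\label{s4}

Here $N=1$. Let $Q\in\C^{2k}$ be the point with all coordinates equal to $s_0$. We first find the polar hyperplanes through $Q$.

If $\ell_{I,J,R}=-n$ at $Q$, then $\frac{r+n}{m+2r}=\frac3{k+2}$. Since $3\nmid k+2$, we have $r+n=3c$ and $m+2r=c(k+2)$ for an integer $c\geq1$. Then $c(k+2)\leq k+r\leq k+3c-1$, which forces $c=1$ and $(m,r,n)=(k-2,2,1)$.

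The number $n+r(s_0-\frac12)$ exceeds $1$ if $k\geq5$. If $k=3$ it equals $n-\frac r{10}$ with $r\in\{1,2\}$. In neither case is it a zero of $Z_1$. Finally, $2+\omega_K=2+\frac{k(k-4)}{k+2}$ at $Q$, which is larger than $1$ and different from $2$.

So, near $Q$, the poles of $\B_\ba$ lie on the hyperplanes of Theorem~\ref{t3}(c) with $|R|=2$ and on their images under the exchanges $\alpha_i\leftrightarrow\beta_i$. Put
\[
\mathcal M:=\sum_{|R|=2}\ \sum_{\text{exchanges}}\frac{\mathcal R_I}{\ell_{I,\emptyset,R}+1},\qquad I=K\setminus R,
\]
where the inner sum is over the $2^{k-2}$ ways of exchanging $\alpha_i$ and $\beta_i$ for $i\in I$. Since $k\neq4$, we have $2s_0\neq1$ and $(k-2)s_0\neq1$; also $4s_0>1$. By~\eqref{ram}, the only factors of $\mathcal R_I$ which are singular at $Q$ are thus the $\zeta(1+\alpha_i-\beta_i)$. Their simple poles cancel in $\mathcal M$ by symmetry. Hence $\B_\ba-\mathcal M$ has no polar hypersurface through $Q$, and so it is holomorphic there.

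If $H$ is holomorphic near $(s,s)$ and $\gamma$ is Euler's constant, then as $\alpha,\beta\to s$
\[
\zeta(1+\alpha-\beta)H(\alpha,\beta)+\zeta(1+\beta-\alpha)H(\beta,\alpha)\longrightarrow(\partial_\alpha-\partial_\beta+2\gamma)H(s,s).
\]
We apply this for each $i\in I$, with $s\neq s_0$ close to $s_0$. On the diagonal we have $\ell_{I,\emptyset,R}+1=(k+2)(s-s_0)$. The most singular term arises when all the $k-2$ operators $-\partial_{\beta_i}$ fall on $(\ell_{I,\emptyset,R}+1)^{-1}$. There are $k_+k_-$ sets $R$ with $\B_R\neq0$, and for each of them $\sum_{i\in I}a_i=k_+-k_-$. It follows that $(s-s_0)^{k-1}\A_\ba(s)$ tends to
\begin{equation}\label{lead}
\frac{2k_+k_-(k-2)!}{(k+2)^{k-1}}\,\frac{\zeta((k-2)s_0)\,\zeta(2s_0)^4}{\zeta(1+(k-2)s_0)\,\zeta(4s_0)}\Big(\frac{\Gamma(1-s_0)}{(2\pi)^{1-s_0}}\Big)^{k-2}\cos\frac{3\pi(k_+-k_-)}{2(k+2)}
\end{equation}
as $s\to s_0$. The zeta-function has no positive real zeros. The number $3(k_+-k_-)/(k+2)$ is an integer only if $k_+=k_-$, so the cosine does not vanish either. This proves Theorem~\ref{t2}.

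\section{Proof of Theorem~\ref{t3}}\label{s5}

For $\Re(\alpha),\Re(\beta)>1$ let $D_{\alpha,\beta}(x):=\sum_{n\geq1}\tau_{\alpha,\beta}(n)\e(nx)$ be the Estermann function. By orthogonality,
\begin{equation}\label{orth}
\B_\ba(\balpha,\bbeta)=\int_0^1\prod_{i=1}^kD_{\alpha_i,\beta_i}(a_ix)\,dx.
\end{equation}

Let $S_n:=\mat011n$, and let $\Sg$ be the monoid generated by the $S_n$ with $n\geq1$, identity included. It is free on these generators. For $\gamma=\mat{p'}p{q'}q\in\Sg$ we put
\[
q(\gamma):=q,\qquad u(\gamma):=p/q,\qquad v(\gamma):=q'/q,\qquad w(\gamma):=q^{-2}.
\]
Then $u,v,w\in[0,1]$ and, with $\epsilon=\det\gamma=\pm1$,
\begin{equation}\label{norm}
\frac{\gamma}{q}=\begin{pmatrix}uv+\epsilon w&u\\v&1\end{pmatrix},\qquad\frac{S_n}n=\begin{pmatrix}0&1/n\\1/n&1\end{pmatrix}.
\end{equation}
A rational number in $(0,1)$ has one continued fraction of even length and one of odd length. Thus, for given $\epsilon$ and $q\geq2$, each integer in $(0,q)$ coprime to $q$ occurs exactly once as $p$, and exactly once as $q'$. The elements with $q=1$ are the identity and $S_1$. We denote by $\bar\gamma$ the class of $\gamma$ in the finite group $\HH:=\GL_2(\Z)/{\pm\Gamma(N)}$.

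We shall work with families of smooth functions, and of linear functionals, which depend on complex parameters. A family of functions is \emph{meromorphic} if locally, after multiplication by a product of non-zero affine forms in the parameters, it is holomorphic with values in $C^r$ for every $r$. It is \emph{moderate} on a set of parameters if each $C^r$ norm is polynomially bounded there. A family of functionals is \emph{meromorphic} if locally it is meromorphic with values in the dual of $C^r$ for some $r$. It is \emph{moderate} if, for some $r$, its norm in that dual is polynomially bounded.

The first lemma expands the Estermann function along a continued fraction. For an irrational $x=[0;b_1,b_2,\dots]$ we write $M_j:=S_{b_1}\cdots S_{b_j}$ and $x_j:=[0;b_{j+1},b_{j+2},\dots]$, so that $x=M_j\cdot x_j$.

\begin{lemma}\label{lA}
Let $a\mid N$ and $\omega:=\alpha+\beta-1$. There is a function $\Psi(\gamma;n,v,\xi)$ of $\gamma\in\GL_2(\Z)$, $n\geq1$ and $v,\xi\in[0,1]$, which depends on $\gamma$ only through $\epsilon=\det\gamma$ and the bottom row modulo $N$ up to sign, with the following properties.
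\begin{itemize}
\item[\textup{(i)}] For $\Re(\alpha),\Re(\beta)>1$ and irrational $x\in(0,1)$,
\[
D_{\alpha,\beta}(ax)=\sum_{j\geq0}q(M_j)^{-\omega}\,\Psi\big(M_j;b_{j+1},v(M_j),x_{j+1}\big),
\]
and the sum of the absolute values is bounded uniformly in $x$.
\item[\textup{(ii)}] With $\kappa:=(n+v+\xi)^{-1}$ we have
\begin{equation}\label{four}
\Psi(\gamma;n,v,\xi)=V(\tfrac1n,v,\xi)+n^{-\omega}W(\tfrac1n,v,\xi)+c^+\kappa^{\beta-1}+c^-\kappa^{\alpha-1}.
\end{equation}
Here $V,W\in C^\infty([0,1]^3)$ and $c^\pm\in\C$ depend on $\gamma$ as $\Psi$ does, and on $n$ only modulo $N$. They are meromorphic in $(\alpha,\beta)\in\C^2$, with poles only where one of $\alpha$, $\beta$, $\alpha-\beta$ is an integer. They are moderate when these three numbers have bounded real parts and distance at least $\frac15$ from $\Z$.
\item[\textup{(iii)}] If $N=1$, then $\Psi$ is unchanged under $(a,\epsilon)\mapsto(-a,-\epsilon)$. Moreover $W(0,v,\xi)=0$ and
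\[
c^+=\zeta(1+\alpha-\beta)\Gamma(1-\beta)(2\pi)^{\beta-1}e^{a\epsilon\pi i(1-\beta)/2}.
\]
\end{itemize}
\end{lemma}

The second lemma concerns the three kinds of sums that arise. Given $\epsilon=\pm1$ and residue classes $n_0,c_0,d_0$ modulo $N$, define for $\Re(z),\Re(\lambda)>1$
\begin{gather*}
\nu_z(F):=\sum_{\substack{n\geq1\\n\equiv n_0}}n^{-z}F(1/n),\qquad
\mu^0_\lambda(F):=\sum_{\substack{\gamma\in\Sg,\ \det\gamma=\epsilon\\(q',q)\equiv(c_0,d_0)}}q(\gamma)^{-2\lambda}F(v(\gamma)),\\
\mu_\lambda(F):=\sum_{\gamma\in\Sg}q(\gamma)^{-2\lambda}F\big(\bar\gamma;u(\gamma),v(\gamma),w(\gamma)\big).
\end{gather*}
In the first two $F\in C^\infty([0,1])$. In the third, $F$ is a smooth function on $\HH\times\R\times[0,1]^2$, bounded together with each of its derivatives.

\begin{lemma}\label{lB}
The three functionals extend meromorphically to $\C$. More precisely:
\begin{itemize}
\item[\textup{(i)}] $\nu_z$ has only simple poles, at $z=1,0,-1,\dots$, and its residue at $1$ is $F(0)/N$. It is moderate in vertical strips for $|\Im(z)|\geq1$.
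\item[\textup{(ii)}] $L_N(2\lambda)\mu^0_\lambda$ has poles only at $2\lambda=2,1,0,\dots$. It is moderate in vertical strips for $|\Im(\lambda)|\geq1$.
\item[\textup{(iii)}] $\mu_\lambda$ has poles only at $2\lambda=1,0,-1,\dots$ and where $Z_N(\lambda+j)=0$ for an integer $j\geq0$. It is moderate for $\Re(\lambda)\geq\frac12+\eps$, $|\Im(\lambda)|\geq1$.
\end{itemize}
\end{lemma}

\section{Proof of Lemma~\ref{lA}}\label{s6}

\subsection{An Eisenstein series}

Fix $\phi_0\in C_c^\infty((0,1)^2)$ with $\iint\phi_0\,\dm r_1\dm r_2=1$. Let $\phi(r_1,r_2):=r_1^{-\alpha}r_2^{-\beta}\phi_0(r_1,r_2)$, extended by zero to $\R^2$, and put
\[
\psi(y_1,y_2):=\int_\R\phi(y_1/a,r)\e(ry_2)\,dr.
\]
This is a Schwartz function with $\psi(0)=0$ and $\int\psi=0$. It is entire in $(\alpha,\beta)$, and its Schwartz seminorms are polynomially bounded when the real parts are bounded. Let $\delta:=\alpha-\beta$ and $\Lambda:=a\Z\times\Z$. For a real matrix $g$ of determinant $\pm1$ define
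\[
f(g):=\int_0^\infty\sum_{\boldsymbol m\in\Lambda}\psi(t\boldsymbol mg)\,t^\delta\,dt.
\]
The inner sum decays rapidly as $t\to\infty$ and, by Poisson summation, as $t\to0$. So $f$ is smooth, entire in $(\alpha,\beta)$, and moderate on compact sets of $g$. For $\gamma\in\GL_2(\Z)$, the function $g\mapsto f(\gamma g)$ depends only on the lattice $\Lambda\gamma$, which is generated by $a\Z^2$ and the bottom row of $\gamma$.

Let $g_{x,y}:=y^{-1/2}\mat yx01$, $r_1:=t\sqrt y$ and $r_2:=\sqrt y/t$. Poisson summation in the second coordinate gives
\[
\sum_{\boldsymbol m\in\Lambda}\psi(t\boldsymbol mg_{x,y})=r_2\sum_{m,n\geq1}\phi(mr_1,nr_2)\e(amnx).
\]
In particular $f(g_{x,y})=0$ for $y\geq1$. We have $t^{1+\delta}y^{\omega/2}=r_1^\alpha r_2^{\beta-1}$ and $\dm t\,\dm y=\dm r_1\dm r_2$. Hence, for $\Re(\alpha),\Re(\beta)>1$,
\begin{equation}\label{geo}
D_{\alpha,\beta}(ax)=\int_0^1f(g_{x,y})\,y^{\omega/2}\,\dm y,
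\end{equation}
and the integral of the absolute value is bounded uniformly in $x$.

For $\tau>0$ put $\tau':=\kappa/\tau$, and let $g(\tau)$ be the matrix with rows
\begin{equation}\label{rows}
\rho=(\epsilon\tau,\tau'),\qquad\rho'=-v\rho+(0,1/\tau)=(n+\xi)\rho-(\epsilon/\tau',0).
\end{equation}
We define
\begin{equation}\label{psi}
\Psi(\gamma;n,v,\xi):=2\int_{1/(n+v)}^1f(\gamma g(\tau))\,\tau^\omega\,\dm\tau.
\end{equation}
Now take $\gamma=M_j$, $q=q(M_j)$, $v=v(M_j)$, $n=b_{j+1}$ and $\xi=x_{j+1}$, so that $\kappa=x_j/(1+vx_j)$. We have
\[
M_j^{-1}\binom10=\epsilon q\binom1{-v},\qquad M_j^{-1}\binom x1=\frac1{q(1+vx_j)}\binom{x_j}1,
\]
and therefore $g_{x,y}=M_j\,g(q\sqrt y)$. Also $q(M_{j+1})=(n+v)q$. So the part of~\eqref{geo} with $q(M_{j+1})^{-2}\leq y\leq q(M_j)^{-2}$ is the $j$-th term in (i). This proves (i).

\subsection{The expansion at the cusp}

Let $g$ have determinant $\epsilon$ and rows $\rho=(\rho_1,\rho_2)$ and $\rho'$. Write $\rho'=\theta\rho+\epsilon\rho^\perp/|\rho|^2$, where $\rho^\perp:=(-\rho_2,\rho_1)$ and $\theta\in\R$. Put
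\[
\psi_\rho(y_1,y_2):=\int_\R\psi\Big(\frac{r\rho+\epsilon y_2\rho^\perp}{|\rho|}\Big)\e(-ry_1)\,dr,
\]
a Schwartz function which depends smoothly on $\rho/|\rho|$.

The lattice $\Lambda\gamma$ consists of the vectors $(mN_1+pN_3,pN_2)$ with $m,p\in\Z$, for some integers with $N_1,N_2>0$ and $N_1N_2=|a|$. Assume first that $\Re(\delta)>1$. We separate the terms with $p=0$ and apply Poisson summation in $m$ to the others, with dual variable $l$. This gives
\begin{equation}\label{cusp}
f(\gamma g)=F^+(\rho)+F^-(\rho)+f^*(\rho,\theta),
\end{equation}
where the three terms come from $p=0$, from $l=0$, and from $lp\neq0$:
\begin{align*}
F^+(\rho)&=\frac{\zeta(1+\delta)}{N_1^{1+\delta}}\int_\R\psi(t\rho)|t|^\delta dt,\qquad
F^-(\rho)=\frac{\zeta(\delta)|\rho|^{\delta-1}}{N_1N_2^\delta}\int_\R\psi_\rho(0,t)|t|^{\delta-1}dt,\\
f^*(\rho,\theta)&=\frac1{N_1|\rho|}\sum_{l,p\neq0}\e\Big(\frac{lp(N_3+N_2\theta)}{N_1}\Big)\int_0^\infty\psi_\rho\Big(\frac l{N_1t|\rho|},\frac{N_2pt}{|\rho|}\Big)t^{\delta-1}dt.
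\end{align*}
The functions $F^\pm$ are smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $-1\mp\delta$. Taylor expansion at $t=0$ continues them meromorphically, with poles only at $\delta\in\Z$.

The function $f^*$ has period $N$ and mean zero in $\theta$. Every derivative of $\psi_\rho$ is $O(|y_1|^{-i}|y_2|^{-j})$ for all $i,j\geq0$. Choosing $i,j$ large, separately for $t<1$ and $t>1$, we see that $f^*$ is entire in $(\alpha,\beta)$, and that
\begin{equation}\label{flat}
\text{each derivative of $f^*$ is $O_C(|\rho|^C)$ for every $C>0$, when $|\rho|\leq2$.}
\end{equation}
Thus~\eqref{cusp} holds for all $\delta\notin\Z$.

\subsection{Separating the two ends of the integral}

Fix $\varpi\in C^\infty([0,\infty))$ with $\varpi(r)=0$ for $r\geq2$ and $\varpi(r)+\varpi(1/r)=1$. Suppose $n\geq9$, so that $\sqrt{\kappa/2}>2\kappa\geq1/(n+v)$. We insert $1=\varpi(\kappa/\tau^2)+\varpi(\kappa/\tau'^2)$ in~\eqref{psi}. With $b:=1-\xi\kappa$ we obtain
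\begin{equation}\label{split}
\Psi=2\int_0^1\varpi\Big(\frac\kappa{\tau^2}\Big)f(\gamma g(\tau))\,\tau^\omega\dm\tau+2\kappa^\omega\int_0^b\varpi\Big(\frac\kappa{\tau'^2}\Big)f(\gamma g(\kappa/\tau'))\,\tau'^{-\omega}\dm\tau'.
\end{equation}
We substitute~\eqref{cusp}, starting with the term $f^*$. By~\eqref{rows},
\[
\theta=-v+\frac\kappa{\tau^4+\kappa^2}=n+\xi-\frac\kappa{\tau'^4+\kappa^2}.
\]
We use the first expression in the first integral and the second one in the second integral, where $n$ then matters only modulo $N$. We can now regard $\kappa\in[0,\frac18]$ as an independent variable. In the first integral $|\rho|\asymp\tau$ on the support of the integrand, and each derivative in $\kappa$ or $v$ costs a bounded power of $1/\tau$. By~\eqref{flat} the integral is smooth in $(\kappa,v)$, up to $\kappa=0$. In the same way the second integral is smooth in $(\kappa,\xi)$.

Next let $F=F^\pm$, of degree $d$, and put $e:=\frac12(d+\omega)$ and $e':=e-\omega$. Thus $(e,e')=(\beta-1,-\alpha)$ for $F^+$, and $(e,e')=(\alpha-1,-\beta)$ for $F^-$. After the substitutions $r=\kappa/\tau^2$ and $r=\kappa/\tau'^2$, the contribution of $F$ to~\eqref{split} is
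\[
\kappa^e\int_\kappa^\infty\varpi(r)F(\epsilon,r)r^{-e}\dm r+\kappa^e\int_{\kappa/b^2}^\infty\varpi(r)F(\epsilon r,1)r^{-e'}\dm r.
\]
For $\Re(e),\Re(e')<0$ we complete both integrals to $(0,\infty)$, and call $c^\pm$ the sum of the completed integrals. The contribution becomes
\begin{equation}\label{homog}
c^\pm\kappa^e-\int_0^1\varpi(\kappa r)F(\epsilon,\kappa r)r^{-e}\dm r-\kappa^\omega\int_0^{1/b^2}\varpi(\kappa r)F(\epsilon\kappa r,1)r^{-e'}\dm r.
\end{equation}
Taylor expansion at $r=0$ continues each term meromorphically, with new poles only where $e$ or $e'$ is a non-negative integer. The last two integrals are smooth in $(\kappa,\xi)$.

Since $n\kappa=(1+(v+\xi)/n)^{-1}$ is a smooth positive function of $(1/n,v,\xi)$, this proves~\eqref{four} for $n\geq9$. For each $n\leq8$ the function $\Psi$ is smooth in $(v,\xi)$, so we can make~\eqref{four} hold by modifying $V$ near the isolated point $1/n$. Each estimate above involves only finitely many seminorms of $\psi$, polynomials in $\alpha$ and $\beta$, values of $\zeta$, and the reciprocals of the distances of $\alpha,\beta,\delta$ from $\Z$. So all the families are moderate as claimed, and (ii) follows.

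\subsection{The case $N=1$}

Now $f$ is left invariant under $\GL_2(\Z)$. Let $E:=\mat{-1}001$. Changing the sign of $a$ replaces $f(g)$ by $f(gE)$, and changing the sign of $\epsilon$ replaces $g(\tau)$ by $g(\tau)E$. This gives the symmetry in (iii).

Suppose the first row of $g$ is $\rho=(0,\tau')$ with $0<\tau'\leq1$. Exchanging the rows gives $g_{x,y}$ or $g_{x,y}E$ with $y=\tau'^{-2}\geq1$, and so $f(g)=0$. This holds for all $\theta$, hence $f^*$ and $F^++F^-$ vanish at such $\rho$. As the degrees of $F^\pm$ differ, $F^\pm(0,1)=0$. Therefore the $f^*$ part of the second integral in~\eqref{split} and the last integral in~\eqref{homog} vanish at $\kappa=0$. This means that $W(0,v,\xi)=0$.

Finally, for $\Re(\alpha)>1$ and $0<\Re(\beta)<1$ we have
\[
c^+=2\int_0^\infty F^+(\epsilon\tau,1/\tau)\tau^\omega\dm\tau=\zeta(1+\delta)\int_0^\infty\!\!\int_0^\infty\psi(ar_1,a\epsilon r_2)\,r_1^\alpha r_2^{1-\beta}\,\dm r_1\dm r_2.
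\]
Here we put $r_1=|t|\tau$, $r_2=|t|/\tau$, and used that $\psi(y_1,y_2)=0$ unless $ay_1>0$. We insert the definition of $\psi$ and use
\[
\int_0^\infty\e(\pm rr_2)\,r_2^{-\beta}dr_2=\Gamma(1-\beta)(2\pi r)^{\beta-1}e^{\pm\pi i(1-\beta)/2}.
\]
The remaining integral is $\iint\phi_0\,\dm r_1\dm r=1$, which gives the stated value of $c^+$.

\section{Proof of Lemma~\ref{lB}}\label{s7}

\subsection{The functionals $\nu_z$ and $\mu^0_\lambda$}

Taylor's formula at $0$ writes $\nu_z(F)$ as a combination of Hurwitz zeta-functions at $z,z+1,\dots,z+r-1$, plus a series with terms $O(\|F\|_{C^r}n^{-\Re(z)-r})$. This proves (i).

The sum $\mu_\lambda^0(F)$ runs over the coprime pairs $(q',q)\equiv(c_0,d_0)$ with $0\leq q'<q$ if $\epsilon=1$, and with $0<q'\leq q$ if $\epsilon=-1$. We may assume $\gcd(c_0,d_0,N)=1$. By M\"obius inversion,
\[
\mu_\lambda^0(F)=\sum_{(l,N)=1}\frac{\mu(l)}{l^{2\lambda}}\sum_{(lc,ld)\equiv(c_0,d_0)}d^{-2\lambda}F(c/d),
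\]
with $(c,d)$ in the same range but not necessarily coprime. The sum over $l$ in a fixed residue class is a linear combination of the functions $1/L(2\lambda,\chi)$. For $c$ and $d$ in fixed classes, the Euler--Maclaurin formula gives
\[
\sum_cF(c/d)=\sum_{0\leq j<r}C_j(F)d^{1-j}+O(\|F\|_{C^r}d^{1-r}),
\]
where the $C_j$ are bounded functionals on $C^r$. Summing over $d$ we obtain (ii).

\subsection{The transfer operator}

For functions $G$ on $\HH\times[0,1]$ let
\[
\LL_\lambda G(h;v):=\sum_{n\geq1}(n+v)^{-2\lambda}\,G\Big(hS_n;\frac1{n+v}\Big).
\]
The identities $ES_n=\mat0{-1}1n$ and $S_nE=-\mat0{-1}1{-n}$ identify $\LL_\lambda$ with the operator attached to $\Gamma(N)$ by Chang and Mayer. We use their theorem (\cite{CM00,CM01}; see also~\cite[Section~2]{FM}): on the $\C^\HH$-valued functions holomorphic in $|v-1|<\frac32$ and continuous on the closed disc, $\LL_\lambda$ extends to a meromorphic family of nuclear operators with poles only at $2\lambda=1,0,-1,\dots$, and $\det(1-\LL_\lambda)=Z_N(\lambda)$.

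We need the following consequence for differentiable functions.

\begin{lemma}\label{lC}
Let $r\geq1$. In the half-plane $2\Re(\lambda)+r>1$, the resolvent $(1-\LL_\lambda)^{-1}$ is a meromorphic family of bounded operators on $C^r(\HH\times[0,1])$. Its poles satisfy $2\lambda\in\{1,0,-1,\dots\}$ or $Z_N(\lambda)=0$.
\end{lemma}

\begin{proof}
We have $(1+v)\sum_{n\geq1}\frac1{(n+v)(n+v+1)}=1$. Hence, for $\Re(\lambda)>1$, the operator $\LL_\lambda$ has norm less than $1$ on $C^0$ with the norm $\|G\|_*:=\sup(1+v)|G|$.

Write $C^r$ as the sum of the polynomials of degree less than $r$ and of the functions whose derivatives of order less than $r$ vanish at $0$. We give the second space the norm $\|G^{(r)}\|_*$. On the first space, which has finite dimension, $\LL_\lambda$ is continued by Hurwitz zeta-functions. On the second we have $G^{(j)}(t)\ll t^{r-j}\|G^{(r)}\|_*$, so the series converges in $C^r$ for $2\Re(\lambda)+r>1$. Moreover
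\[
(\LL_\lambda G)^{(r)}=(-1)^r\LL_{\lambda+r}(G^{(r)})+\sum_{j<r}c_j(\lambda)\sum_{n\geq1}(n+v)^{-2\lambda-r-j}G^{(j)}\Big(hS_n;\frac1{n+v}\Big)
\]
for some polynomials $c_j$. The first term is a strict contraction, because $\Re(\lambda)+r>1$. The others are norm convergent sums of compact operators, by the Arzel\`a--Ascoli theorem.

So $1-\LL_\lambda$ is a holomorphic family of invertible operators plus a meromorphic family of compact operators, whose principal parts have finite rank. In particular it is Fredholm of index zero. For $\Re(\lambda)>1$ it is injective, hence invertible. The meromorphic Fredholm theorem~\cite[Appendix~C]{DZ} shows that the inverse is meromorphic.

If $2\lambda\notin\{1,0,-1,\dots\}$ and $Z_N(\lambda)\neq0$, then by the theorem of Chang and Mayer the range of $1-\LL_\lambda$ contains all polynomials. Being closed, the range is all of $C^r$, and so the operator is invertible.
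\end{proof}

\subsection{The continuation of $\mu_\lambda$}

Right multiplication by $S_n$ multiplies $q$ by $n+v$, and sends $(u,v,w)$ to the last three arguments of $F$ in
\[
\TT_\lambda F(h;u,v,w):=\sum_{n\geq1}(n+v)^{-2\lambda}F\Big(hS_n;\,u+\frac{w\det h}{n+v},\,\frac1{n+v},\,\frac w{(n+v)^2}\Big).
\]
Since $\Sg$ is free, for $\Re(\lambda)>1$ we get
\begin{equation}\label{renew}
\mu_\lambda(F)=F(\bar1;0,0,1)+\mu_\lambda(\TT_\lambda F).
\end{equation}
For $n$ in a fixed class modulo $N$, the summand of $\TT_\lambda F$ is $n^{-2\lambda}$ times a smooth function of $(1/n,u,v,w)$. By (i), $\TT_\lambda$ therefore extends meromorphically, with poles at $2\lambda=1,0,-1,\dots$ and with a loss of finitely many derivatives locally in $\lambda$.

Given $F$, let $G:=(1-\LL_\lambda)^{-1}(F|_{w=0})$, where $u$ is treated as a parameter. We view $G$ as a function independent of $w$. At $w=0$ the operator $\TT_\lambda$ reduces to $\LL_\lambda$, so
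\[
F_1:=(F-G+\TT_\lambda G)/w
\]
is smooth. By Lemma~\ref{lC}, locally in $\lambda$ and for each $r$, the map $F\mapsto F_1$ is a meromorphic family of bounded operators from some $C^{r'}$ to $C^r$, with poles as in that lemma. Applying~\eqref{renew} to $G$ and recalling that $w=q^{-2}$, we find
\[
\mu_\lambda(F)=G(\bar1;0,0)+\mu_{\lambda+1}(F_1).
\]
Each use of this identity moves the half-plane of continuation one unit to the left. This proves the first assertion of (iii).

\subsection{Reduction to Kloosterman sums}

It remains to bound $\mu_\lambda$. We may assume $\frac12+\eps\leq\Re(\lambda)\leq2$ and $|\Im(\lambda)|\geq1$. In this range a function which is $O(w)$ gives an absolutely convergent series, so we may take $F$ independent of $w$. Then $\TT_\lambda F-\LL_\lambda F\ll w\|F\|_{C^1}$, and~\eqref{renew} gives
\[
\mu_\lambda(F)=\mu_\lambda(\LL_\lambda F)+O(\|F\|_{C^1}).
\]
Also $\|\LL_\lambda F\|_{C^r}\ll_r|\lambda|^r\|F\|_{C^r}$. So we are free to replace $F$ by $\LL_\lambda F$, and we use this to make $F$ periodic.

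Let $T:=\mat1101$ and $T':=\mat1011$. Suppose $F$ vanishes near $v=1$, and extend it by zero to $v>1$. Then the sum defining $\LL_\lambda F$ can be taken over all $n\in\Z$ with $n+v>0$, and in this form it is smooth for all $v\in\R$. As $T'S_n=S_{n+1}$, it is invariant under $(h,v)\mapsto(hT',v+1)$. If instead $F$ vanishes for $v\leq\frac23$, then $\LL_\lambda F$ vanishes for $v\geq\frac12$, and the previous case applies to it. By a partition of unity we may thus assume that $F$ has this invariance.

The $S_n$ are symmetric, so transposition preserves $\Sg$ and $q$ and exchanges $u$ with $v$. We can therefore repeat the argument in the variable $u$, with left multiplication in place of right multiplication. This preserves the invariance in $v$. We may now assume that $F$ is smooth on $\HH\times\R^2$ and that
\[
F(Th;u+1,v)=F(hT';u,v+1)=F(h;u,v).
\]
The summand of $\mu_\lambda(F)$ is then defined for all $\gamma\in\GL_2(\Z)$ with $q>0$. It is constant on the double cosets $\langle T\rangle\gamma\langle T'\rangle$, and $\Sg$ is a set of representatives for them. Each of them splits into $N^2$ double cosets for $\langle T^N\rangle$ and $\langle T'^N\rangle$.

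We expand $F(h;\cdot,\cdot)$ in a Fourier series of period $N$, and multiply $\gamma$ on the right by $\mat0{-\epsilon}10$ to bring it into $\SL_2(\Z)$. We see that it suffices to continue the series
\[
\mathcal K(\lambda):=\sum_{\mat abcd\in U\backslash h/U,\ c>0}c^{-2\lambda}\e\Big(\frac{ma+m'd}{Nc}\Big)
\]
holomorphically to our range, with a bound polynomial in $|\lambda|$, $|m|$ and $|m'|$. Here $m,m'\in\Z$, $U:=\langle T^N\rangle$, and $h$ is a coset of $\pm\Gamma(N)$ in $\SL_2(\Z)$.

\subsection{Conclusion of the proof of Lemma~\ref{lB}}

We follow~\cite{GS}. Write $\sigma=\Re(\lambda)$ and $z=x+iy$, let $\Delta:=y^2(\partial_x^2+\partial_y^2)$, and put
\[
P(z):=\sum_{\gamma\in\pm U\backslash h}P_0(\gamma z),\qquad P_0(z):=y^\lambda\varpi(y)\e(mx/N).
\]
For $\sigma>1$, the sum of $\Im(\gamma z)^\sigma$ over the terms with $\Im(\gamma z)\leq2$ is bounded in $z$. So $P$ is then bounded and $\Gamma(N)$-invariant. The function $(\Delta+\lambda(1-\lambda))P_0$ is supported in $y\leq2$ and is $O((|\lambda|+m^2)y^{\sigma+2})$. Hence $(\Delta+\lambda(1-\lambda))P$ extends holomorphically to $\sigma>\frac12$ and is $O(|\lambda|+m^2)$ in our range. Now $\Delta$ is essentially self-adjoint on $L^2(\Gamma(N)\backslash\mathbb H)$, and $|\Im(\lambda(1-\lambda))|=(2\sigma-1)|\Im(\lambda)|$. Therefore $P$ continues holomorphically to our range, with
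\[
\|P\|_2\ll|\lambda|+m^2.
\]

For $c>0$ we have $\gamma(z-\frac dc)=\frac ac-\frac1{c^2z}$, and
\[
P_0\Big(\frac ac-\frac1{c^2z}\Big)=\e\Big(\frac{ma}{Nc}\Big)\Big(\frac y{c^2|z|^2}\Big)^\lambda\Big(1+O\Big(\frac{1+|m|}{c^2|z|}\Big)\Big),
\]
where the last factor does not depend on $\lambda$. There are $O(c)$ double cosets with a given $c$. Unfolding, we get for $0<y\leq1$ and $\sigma>1$
\begin{equation}\label{unf}
\int_0^NP(x+iy)\e(-m'x/N)\,dx=\mathcal K(\lambda)\,y^{1-\lambda}\,\mathcal I(y)+O\big((1+|m|)y^{-\sigma}\big),
\end{equation}
with $\mathcal I(y):=\int_\R(1+x^2)^{-\lambda}\e(-m'xy/N)\,dx$. The error term is an absolutely convergent series for $\sigma>\frac12$, so it is holomorphic there and satisfies the same bound. Moreover
\[
\mathcal I(y)=\sqrt\pi\,\frac{\Gamma(\lambda-\frac12)}{\Gamma(\lambda)}+O\big(|m'y|^\eps\big),
\]
and the main term is $\gg|\lambda|^{-1/2}$ in modulus.

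We multiply~\eqref{unf} by $y^{\lambda-1}$ and average over $Y\leq y\leq2Y$. If $Y$ is a small enough constant times $|\lambda|^{-1/(2\eps)}(1+|m'|)^{-1}$, then the average of $\mathcal I(y)$ is $\gg|\lambda|^{-1/2}$ in modulus. The rectangle $[0,N]\times[Y,2Y]$ meets each $\Gamma(N)$-orbit in $O(1/Y)$ points. So, by the Cauchy--Schwarz inequality, the averaged left side is $O(Y^{-C}\|P\|_2)$ for an absolute constant $C$. This continues $\mathcal K(\lambda)$ and gives the required bound.

\section{The completion of the proof of Theorem~\ref{t3}}\label{s8}

Assume for now that $\Re(\alpha_i),\Re(\beta_i)>1$, and that none of the numbers $\alpha_i$, $\beta_i$, $\alpha_i-\beta_i$ is an integer. We insert Lemma~\ref{lA}(i) in each factor of~\eqref{orth}, with summation index $j_i$ and function $\Psi_i$. Grouping the indices $i$ by increasing value of $j_i$ gives an ordered partition $K=B_1\sqcup\dots\sqcup B_m$ into non-empty sets. Let $n_l$ be the partial quotient $b_{j_i+1}$ for $i\in B_l$. Then $x$ is written uniquely as
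\[
x=\gamma_1S_{n_1}\gamma_2S_{n_2}\cdots\gamma_mS_{n_m}\cdot\xi,\qquad\gamma_l\in\Sg,\quad\xi\in(0,1),
\]
where the lengths of the $\gamma_l$ correspond to the values of the $j_i$. Put
\[
G_l:=\gamma_1S_{n_1}\cdots S_{n_{l-1}}\gamma_l,\qquad\xi_l:=\gamma_{l+1}S_{n_{l+1}}\cdots\gamma_mS_{n_m}\cdot\xi,\qquad\kappa_l:=\frac1{n_l+v(G_l)+\xi_l},
\]
with $\xi_m=\xi$. Since $|dx/d\xi|=\kappa_m^2q(G_m)^{-2}$, we obtain
\begin{equation}\label{master}
\B_\ba=\sum_{(B_1,\dots,B_m)}\ \sum_{\substack{\gamma_1,\dots,\gamma_m\in\Sg\\n_1,\dots,n_m\geq1}}\int_0^1\frac{\kappa_m^2}{q(G_m)^2}\prod_{l=1}^m\prod_{i\in B_l}\frac{\Psi_i(G_l;n_l,v(G_l),\xi_l)}{q(G_l)^{\omega_i}}\,d\xi.
\end{equation}

We split~\eqref{master} into finitely many pieces. In each piece we fix the partition, the determinant of $\gamma_1$ and its bottom row modulo $N$, the classes $\bar\gamma_2,\dots,\bar\gamma_m$, and the classes of the $n_l$ modulo $N$. For each $i$ we also choose one of the four terms of~\eqref{four}, and accordingly put $e_i=0$, $\omega_i$, $\beta_i-1$ or $\alpha_i-1$. Let $R_l:=B_l\cup\dots\cup B_m$, with $R_{m+1}=\emptyset$, and define
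\[
\lambda_l:=1+\tfrac12\omega_{R_l},\qquad z_l:=2+\omega_{R_{l+1}}+\sum_{i\in B_l}e_i.
\]

To each term of a piece we attach the point $\boldsymbol y\in[0,1]^{4m-2}$ with coordinates
\[
v(\gamma_1),\qquad u(\gamma_l),\,v(\gamma_l),\,w(\gamma_l)\quad(2\leq l\leq m),\qquad1/n_l\quad(1\leq l\leq m).
\]
The matrices~\eqref{norm} have non-negative entries and lower right entry $1$, so any product of them has lower right entry at least $1$. Also, the bottom row of $G_l$ depends on $\gamma_1$ only through its bottom row. It follows that
\[
\frac{q(G_l)}{q(\gamma_1)n_1\cdots n_{l-1}q(\gamma_l)},\qquad\frac1{n_l\kappa_l},\qquad v(G_l),\qquad\xi_l
\]
are rational functions of $(\boldsymbol y,\xi)$ whose denominators are at least $1$ at all the points which occur. The first two quantities, which are the ones raised to complex powers, are themselves at least $1$ there. By continuity, these lower bounds hold with $\frac12$ in place of $1$ for $\boldsymbol y$ near the closure of the set of points which occur, uniformly in $\xi\in[0,1]$.

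We extend the functions $V,W$ of~\eqref{four} to $\R^3$ by a fixed linear extension operator~\cite{See}, insert a fixed cut-off equal to $1$ near that closure, and integrate over $\xi$. The piece becomes
\begin{equation}\label{tensor}
\sum_{\gamma_l,n_l}H(\boldsymbol y)\prod_{l=1}^mq(\gamma_l)^{-2\lambda_l}n_l^{-z_l}
=\big(\mu^0_{\lambda_1}\otimes\mu_{\lambda_2}\otimes\cdots\otimes\mu_{\lambda_m}\otimes\nu_{z_1}\otimes\cdots\otimes\nu_{z_m}\big)(H),
\end{equation}
with each functional restricted to the chosen class. Here $H$ is smooth and supported in a fixed compact subset of $(-1,2)^{4m-2}$. It is meromorphic and moderate in $(\balpha,\bbeta)$ in the same sets as the terms of~\eqref{four}. The sum converges absolutely, since $\Re(\lambda_l)>1$ and $\Re(z_l)\geq2$.

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(a)}]
Expand $H$ in a Fourier series of period $3$ in each coordinate. On each exponential the tensor product in~\eqref{tensor} is an ordinary product. By Lemma~\ref{lB} this product is meromorphic and, once its poles are cleared locally, it is bounded by a fixed power of the frequency. The Fourier coefficients decay faster than any power. So the series converges locally uniformly and continues~\eqref{tensor} to $\C^{2k}$.

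We multiply by $L_N(2\lambda_1)=L_N(2+\omega_K)$ and list the poles. Each $z_l-2$ is either zero or one of the forms $\ell_{I,J,R}$. Also $2\lambda_l-2=\ell_{\emptyset,\emptyset,R_l}$, and $R_l\neq K$ for $l\geq2$. Thus the poles coming from Lemma~\ref{lB} lie on the stated hyperplanes.

The poles of $H$ lie on hyperplanes where $\alpha_i$, $\beta_i$ or $\alpha_i-\beta_i$ is constant. On the solutions of our equation $n_i\ll\prod_{j\neq i}n_j$, so $\B_\ba$ converges absolutely for $(\alpha_i,\beta_i)$ in any bounded set once the other variables have large real parts. Each of these hyperplanes therefore meets the open convex region of absolute convergence at points with $\Re(\omega_K)>0$. Hence it is not a component of the polar set of $\B^\sharp_\ba$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(b)}]
We may assume that $\eps$ is small. In the stated range every non-zero form $\ell_{I,J,R}$ has imaginary part at least $k-\frac k{10}>1$ in modulus. For $\emptyset\neq R\neq K$, the number $1+\frac12\omega_R=1+|R|(s-\frac12)$ is not real, and its real part is at least $\frac12+\eps$. By (a), $\B_\ba^\sharp$ is holomorphic in the polydisc $|\eta_i|\leq\frac1{10}$.

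By the maximum principle we may take $|\eta_i|=\frac1{10}$ for all $i$. Then $H$ is moderate by Lemma~\ref{lA}(ii). By Lemma~\ref{lB}, so are $L_N(2\lambda_1)\mu^0_{\lambda_1}$, the $\mu_{\lambda_l}$ with $l\geq2$, and the $\nu_{z_l}$ (trivially if $z_l=2$). The same Fourier expansion gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(c)}]
Write $\ell=\ell_{I,\emptyset,R}$. This form involves every index, and it is not symmetric in $\alpha_i$ and $\beta_i$ for $i\in I$. So at a generic point of the hyperplane $\ell=-1$, the only factor of~\eqref{tensor} which can be singular is $\nu_{z_1}$, and only if $z_1=\ell+2$ identically. This means that $I\subseteq B_1$, that $e_i=\beta_i-1$ for $i\in I$, and that $e_i=\omega_i$ for $i\in B_1\setminus I$. The pole is simple, and by Lemma~\ref{lB}(i) its residue is obtained by setting the coordinate $1/n_1$ equal to $0$. Since $W(0,v,\xi)=0$, only the pieces with $B_1=I$ contribute.

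By analytic continuation along the hyperplane, it suffices to compute the residue when $\Re(\alpha_i)>2$ for all $i$ and $\Re(\beta_i)>1$ for $i\in R$. On the hyperplane $2\lambda_1=1+\alpha_I$, so all the remaining sums converge absolutely.

At $1/n_1=0$ we have $n_1\kappa_1=1$. Also, by~\eqref{norm}, the bottom row of $\gamma_1S_{n_1}/(q(\gamma_1)n_1)$ becomes $(0,1)$, the bottom row of the identity. Thus the indices in $I$ contribute $\prod_{i\in I}c_i^+$, evaluated at $\epsilon=\det\gamma_1$. The other factors become those of~\eqref{master} for the index set $R$ and the word $\gamma_2S_{n_2}\cdots\gamma_mS_{n_m}$, except that all determinants are multiplied by $-\epsilon$. By Lemma~\ref{lA}(iii) this amounts to multiplying every $a_i$ with $i\in R$ by $-\epsilon$, which does not change $\B_R$. The residue is therefore
\[
\B_R\sum_{\epsilon=\pm1}\Big(\prod_{i\in I}c_i^+\Big)\sum_{\substack{\gamma_1\in\Sg\\\det\gamma_1=\epsilon}}q(\gamma_1)^{-1-\alpha_I}.
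\]
For both signs the inner sum is $\sum_{q\geq1}\varphi(q)q^{-1-\alpha_I}=\zeta(\alpha_I)/\zeta(1+\alpha_I)$. Inserting the value of $c_i^+$ from Lemma~\ref{lA}(iii), we obtain $\mathcal R_I$.
\end{proof}

\end{document}
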